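\documentclass[12pt]{article}
\usepackage[scale=0.8]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Rd}{\mathcal R_d}

\title{Graphs Sharing a Measurement Variety,\\ with Applications to Unlabeled Reconstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask which graphs can be recovered from the unlabeled edge lengths of a generic framework in dimension $d$, a question that has been answered only for $d\le 2$. For every $d\ge3$ and every satisfiable Boolean formula, we construct a measurement variety whose underlying graphs are in bijection with the solutions of the formula. It follows that weak, strong and full reconstructibility are coNP-hard, so they have no efficiently verifiable characterization unless $\mathrm{NP}=\mathrm{coNP}$. We also construct strongly reconstructible graphs that are not fully reconstructible, answering a question of Garamv\"olgyi, Gortler and Jord\'an, and show that recognizing rigidity matroids is NP-hard.
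\end{abstract}

\section{Introduction}

This paper concerns the recovery of a graph from distance measurements that have lost their labels. One places the vertices of a graph $G$ generically in $d$-space and records the edge lengths, forgetting which edge produced which length. The algebraic relations among the squared lengths define the \emph{measurement variety} $M_{d,G}$. The graph is \emph{fully reconstructible} in $\C^d$ if this variety determines both $G$ and the assignment of its edges to the coordinates. Strong and weak reconstructibility are variants in which the number of vertices is known (Definition~\ref{def:rec}).

A graph on at least four vertices is fully reconstructible in $\C^1$ exactly when it is $3$-connected, and in $\C^2$ exactly when it is globally rigid \cite{GJ,GGJ}. Both conditions can be checked in polynomial time. For $d\geq3$ and at least $d+2$ vertices, global rigidity is sufficient, while $3$-connectivity and connectivity of the rigidity matroid $\Rd(G)$ are necessary. Neither implication can be reversed \cite{GGJ}. The characterization problem, studied in \cite{GTT,GJ,GGJ,BG}, has remained open in these dimensions, and the single case of $K_{5,5}$ in $\C^3$ was settled by a computer search \cite{BG}. Our main result shows that the graphs sharing a measurement variety are as complicated as the solutions of a Boolean formula.

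\begin{theorem}\label{thm:main}
Fix $d\ge3$. From a $3$-CNF formula $\varphi$ and a satisfying assignment $\alpha$ one can construct, in polynomial time, a rigid graph $G^\alpha$ with connected rigidity matroid. Its vertex set and its set of edge labels depend only on $\varphi$, and different assignments give non-isomorphic graphs. For a graph $H$ with the same edge labels and no isolated vertices, the following are equivalent.
\begin{enumerate}
\item[(a)] Up to renaming its vertices, $H$ is $G^\beta$ for a satisfying assignment $\beta$ of $\varphi$.
\item[(b)] Some generic frameworks of $H$ and $G^\alpha$ in $\R^d$ give each edge the same length.
\item[(c)] $M_{d,H}=M_{d,G^\alpha}$.
\item[(d)] $\Rd(H)=\Rd(G^\alpha)$.
\end{enumerate}
\end{theorem}

This gives a negative answer to the characterization problem, in the sense of complexity theory.

\begin{theorem}\label{thm:hard}
For every fixed $d\ge3$, each of weak, strong and full reconstructibility in $\C^d$ is coNP-hard to decide, even for rigid $d$-connected graphs with connected rigidity matroid. The same holds for reconstruction from generic real edge lengths and for reconstruction from the rigidity matroid.
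\end{theorem}

Thus no criterion for reconstructibility can be certified in polynomial time unless $\mathrm{NP}=\mathrm{coNP}$, and there is no randomized polynomial time test unless $\mathrm{NP}\subseteq\mathrm{BPP}$. Rigidity and global rigidity do have such tests in every dimension \cite{GHT}.

Garamv\"olgyi, Gortler and Jord\'an \cite{GGJ} left open whether a strongly reconstructible graph on at least $d+2$ vertices must be fully reconstructible, and expected a counterexample. Our method provides one.

\begin{theorem}\label{thm:strong}
For every $d\ge3$ there is a graph on at least $d+2$ vertices that is strongly reconstructible in $\C^d$ but not fully reconstructible in $\C^d$.
\end{theorem}

\textbf{Organization of the paper.} Section~\ref{sec:prelim} collects definitions, two elementary lemmas and related work. Section~\ref{sec:skeletons} introduces skeletons, which are graphs with a list of marked cliques, and shows how to store this list in a measurement variety. In Section~\ref{sec:formulas} we encode formulas by skeletons and prove Theorem~\ref{thm:main}. Section~\ref{sec:applications} proves Theorems~\ref{thm:hard} and~\ref{thm:strong}, shows that recognizing rigidity matroids is NP-hard, and closes with two questions.

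\section{Preliminaries}\label{sec:prelim}

The following conventions hold throughout.
\begin{itemize}
\item The dimension $d\ge3$ is fixed, and $D=\binom{d+1}{2}$.
\item A \emph{multigraph} is finite and has no loops or isolated vertices. A \emph{graph} is a simple multigraph.
\item Edges are treated as labels, so different multigraphs may have the same edge set. This replaces the use of edge bijections.
\item Let $G$ and $H$ have the same edge set. We call $H$ a \emph{quotient} of $G$ if some map $V(G)\to V(H)$ sends the two ends of each edge in $G$ onto its two ends in $H$. Such a map is surjective. If it is bijective, we write $G\equiv H$.
\item A \emph{formula} is a conjunction of clauses, each with three not necessarily distinct literals.
\end{itemize}
A multigraph with a simple quotient is itself simple. A quotient map onto a graph cannot identify two vertices that are adjacent or have a common neighbor.

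\medskip
\textbf{Measurement varieties and rigidity matroids.} A \emph{framework} of a graph $G=(V,E)$ is a map $p$ from $V$ to $\R^d$ or $\C^d$. A framework, or a finite configuration of points, is \emph{generic} if its coordinates are algebraically independent over $\Q$. Put
\[
m_G(p)=\Big(\sum_{k=1}^d\big(p(x)_k-p(y)_k\big)^2\Big)_{xy\in E}.
\]
The variety $M_{d,G}\subseteq\C^E$ is the Zariski closure of the image of $m_G$. A set $F\subseteq E$ is independent in the \emph{rigidity matroid} $\Rd(G)$ if the projection $M_{d,G}\to\C^F$ is dominant. Equivalently, the rows indexed by $F$ in the Jacobian of $m_G$ are linearly independent at a generic framework. We use two standard facts; see \cite{GSS}.
\begin{enumerate}
\item[(R1)] A graph with $n\ge d$ vertices has rank at most $dn-D$. It is \emph{rigid} when equality holds. A rigid graph with $n>d$ is $d$-connected.
\item[(R2)] Joining a new vertex to $k\le d$ distinct vertices raises the rank by $k$. Hence a graph grown from $K_d$ by adding vertices with at least $d$ earlier neighbors each is rigid.
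\end{enumerate}
By (R1), the edge set of $K_{d+2}$ is dependent. By (R2), a circuit has minimum degree at least $d+1$, which gives a converse.
\begin{enumerate}
\item[(R3)] A dependent set of $\binom{d+2}{2}$ edges in a graph is the edge set of a copy of $K_{d+2}$.
\end{enumerate}

\begin{lemma}\label{lem:implications}
Let $G$ and $H$ be graphs on the same edge set. If $m_G(p)=m_H(q)$ for generic frameworks $p$ and $q$, then $M_{d,G}=M_{d,H}$. If $M_{d,G}=M_{d,H}$, then $\Rd(G)=\Rd(H)$.
\end{lemma}

\begin{proof}
The ideal of $M_{d,G}$ is generated by polynomials with rational coefficients. Such a polynomial vanishes on $M_{d,G}$ if and only if it vanishes at $m_G(p)$, and likewise for $H$. The second claim follows from the definition of the matroid.
\end{proof}

\textbf{Reconstructibility.} The following notions were first defined through generic frameworks. We use their equivalent formulation through varieties \cite{GJ,GGJ}.

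\begin{definition}\label{def:rec}
A \emph{mate} of $G$ is a graph $H$ on the same edge set with $M_{d,H}=M_{d,G}$. In $\C^d$, the graph $G$ is
\begin{itemize}
\item \emph{fully reconstructible} if $H\equiv G$ for every mate $H$;
\item \emph{strongly reconstructible} if $H\equiv G$ for every mate with $|V(H)|\le|V(G)|$;
\item \emph{weakly reconstructible} if every mate with $|V(H)|\le|V(G)|$ is isomorphic to $G$.
\end{itemize}
\end{definition}

The inequality corresponds to asking for equal numbers of vertices while allowing isolated vertices in $H$. The \emph{real} and \emph{matroid} versions of these three properties are obtained by changing the definition of a mate. In the real version one asks for generic frameworks in $\R^d$ with $m_G(p)=m_H(q)$, and in the matroid version for $\Rd(G)=\Rd(H)$.

\begin{example}\label{ex:twist}
Let $G$ consist of two copies of $K_{d+2}$ with one common edge. Reflecting one copy in the perpendicular bisector of this edge preserves all lengths. So regluing the two copies with the ends of the edge interchanged gives a mate $H$. It is isomorphic to $G$, but $H\not\equiv G$.
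\end{example}

The next lemma is our source of mates.

\begin{lemma}\label{lem:extension}
Let $p_1,\dots,p_s$ be generic configurations in $\R^d$, let $k\le d$, and let $a_{j1},\dots,a_{jk}$ be distinct points of $p_j$. There are points $x_1,\dots,x_s$ such that each $p_j\cup\{x_j\}$ is generic and, for each $i$, the distance $\|x_j-a_{ji}\|$ does not depend on $j$. If $k=d$, then each $x_j$ can be placed on a prescribed side of the hyperplane through $a_{j1},\dots,a_{jd}$.
\end{lemma}

\begin{proof}
By adding auxiliary generic points, which are discarded afterwards, we may assume $k=d$. For each $j$ the points $a_{ji}$ are affinely independent. Choose $\rho$ larger than the circumradii of these $s$ simplices. On the prescribed side of the $j$-th hyperplane there is a point $x$ at distance $\rho$ from all $a_{ji}$. The vectors $x-a_{ji}$ are linearly independent, so $y\mapsto(\|y-a_{ji}\|^2)_{i}$ is a local diffeomorphism at $x$. Therefore every $t\in\R^d$ close to $(\rho^2,\dots,\rho^2)$ is attained, for each $j$, at a point $x_j$ on the prescribed side.

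Let $\mathbb F$ be the countable field generated by the coordinates of all the $p_j$. Choose $t$ with coordinates algebraically independent over $\mathbb F$. They lie in $\mathbb F(x_j)$, so the $d$ coordinates of $x_j$ are algebraically independent over $\mathbb F$ as well.
\end{proof}

\textbf{Related work.}
\begin{itemize}
\item Boutin and Kemper \cite{BK} proved generic unlabeled reconstruction for complete graphs. Gortler, Theran and Thurston \cite{GTT} extended it to globally rigid graphs with a known number of vertices, and \cite{GGJ} removed the need to know this number.
\item The regluing in Example~\ref{ex:twist} goes back to Whitney's twist \cite{Wh33}. A ring of copies of $K_5$ sharing edges is used in \cite[Example~4.6]{GGJ} to show that the known necessary conditions are not sufficient in $\C^3$. That example is the closest precursor of the switches in Section~\ref{sec:formulas}.
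\item Sufficiently connected graphs are determined by their rigidity matroids. This is due to Jord\'an and Kaszanitzky \cite{JK} for $d=2$ and to Garamv\"olgyi \cite{Ga} in general.
\item Saxe \cite{Sa} proved that realizing a graph with prescribed edge lengths is NP-hard. His instances rely on special lengths, whereas our input is a graph alone and all lengths are generic.
\item Connelly, Gortler and Theran \cite{CGT} reconstruct frameworks on the line using Seymour's algorithm \cite{Se}, which recovers a graph from an oracle for its graphic matroid. Theorem~\ref{thm:recognition} shows that Seymour's algorithm has no analogue for general graphs when $d\geq3$, unless $\mathrm P=\mathrm{NP}$.
\end{itemize}

\section{Skeletons and Their Thickenings}\label{sec:skeletons}

\textbf{Skeletons.} We first isolate the combinatorial information that our varieties will remember.

\begin{definition}
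A \emph{cell} in a multigraph is an ordered $d$-tuple of distinct vertices, together with a choice of an edge joining each two of them. A \emph{skeleton} is a multigraph $\Gamma$ with a list of cells $C_1,\dots,C_N$ covering its edges. Repetitions in the list are allowed. A \emph{slot} is a position in one of the cells, so each slot holds a vertex.

The \emph{pattern} of $\Gamma$ records the edge set and, for each two slots of the same cell, the edge chosen between them. A \emph{realization} of the pattern is a simple skeleton with that pattern.
\end{definition}

The pattern does not record which slots of different cells hold the same vertex. In a realization, the vertex in a slot is the unique common end of any two edges of its cell at that slot. In particular, a quotient map from a skeleton onto a realization of its pattern respects slots.

We say that two cells of $\Gamma$ are \emph{glued} if any two of their slots that hold the same vertex in $\Gamma$ also hold the same vertex in every realization.

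\begin{lemma}\label{lem:glue}
Let $\Gamma$ be a skeleton.
\begin{enumerate}
\item[(i)] Two cells with at least three common vertices, and the same edges between their common vertices, are glued.
\item[(ii)] If $d=3$ and four cells are the triangles of a wheel with four spokes, then any two consecutive ones are glued.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $x,y,z$ be distinct common vertices. In a realization, both slots of $x$ hold the common end of the edges $xy$ and $xz$.

For (ii), let the $i$-th triangle consist of the spokes $s_i,s_{i+1}$ and the rim edge $t_i$, with indices modulo $4$. In a realization, its hub slot holds the common end $c_i$ of $s_i$ and $s_{i+1}$. If $c_{i-1}\ne c_i$, then $s_i$ joins these two vertices. The spokes with this property form a closed trail in a simple graph, so their number is $0$, $3$ or $4$. If it is $3$, they form a triangle containing two consecutive spokes $s_i,s_{i+1}$, and the third is parallel to $t_i$. If it is $4$, then $t_1$ and $t_3$ both join $c_2$ to $c_4$. Both cases are impossible, so all $c_i$ coincide. The remaining common slots of two consecutive cells hold the other end of their common spoke.
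\end{proof}

\textbf{Thickenings.} We make the cells visible in the rigidity matroid by enlarging them.

\begin{definition}
The \emph{thickening} $G(\Gamma)$ is obtained by adding, for each $j$, a set of $j+2$ new vertices joined to each other and to the vertices of $C_j$. The resulting complete graph on $d+2+j$ vertices is the $j$-th \emph{block}.
\end{definition}

We label each new edge by its new ends and, if it has an end in $C_j$, by that slot. So skeletons with the same pattern have thickenings with the same edge set. If a realization $\Gamma'$ is a quotient of $\Gamma$, then $G(\Gamma')$ is a quotient of $G(\Gamma)$.

\begin{proposition}\label{prop:lengths}
If two realizations of a pattern have generic frameworks in $\R^d$ that give each edge the same length, then so do their thickenings.
\end{proposition}

\begin{proof}
In both frameworks choose a side of the hyperplane spanned by each cell. Add the new vertices of each block one at a time by Lemma~\ref{lem:extension}, on the chosen side and with matching distances to the cell. Corresponding cells are congruent, so some isometry of $\R^d$ matches them and their chosen sides. A point on a given side is determined by its distances to the vertices of the cell. Hence this isometry matches the whole blocks. Every edge lies in a block.
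\end{proof}

For the opposite direction we recover the vertices of a clique from the matroid.

\begin{lemma}\label{lem:facets}
Let $G$ be a multigraph and $H$ a graph on the same edge set. Let $K$ be a copy of $K_{d+2}$ in $G$. Suppose that for each vertex $x$ of $K$ there is a copy $K^x$ of $K_{d+2}$ in $G$ with $E(K)\cap E(K^x)=E(K-x)$. If $E(K)$ and all $E(K^x)$ are dependent in $\Rd(H)$, then there is an injection $\iota_K\colon V(K)\to V(H)$ that sends the ends of each edge of $K$ to its ends in $H$.
\end{lemma}

\begin{proof}
By (R3), each of these edge sets spans a copy of $K_{d+2}$ in $H$. Let $K'$ be the one spanned by $E(K)$. In a simple graph the common edges of two cliques form a clique. Counting edges, we see that $E(K-x)=E(K'-x')$ for a unique vertex $x'$ of $K'$. So the edges of $K$ at $x$ are the edges of $K'$ at $x'$. The map $x\mapsto x'$ is therefore injective, and the edge $xy$ joins $x'$ to $y'$.
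\end{proof}

\begin{proposition}\label{prop:quotient}
Let $\Gamma$ be a simple skeleton and $H$ a graph with $\Rd(H)=\Rd(G(\Gamma))$. Then $H$ is a quotient of $G(\Gamma')$ for some realization $\Gamma'$ of the pattern of $\Gamma$.
\end{proposition}

\begin{proof}
A block has at least $d+3$ vertices, so Lemma~\ref{lem:facets} applies to each copy $K$ of $K_{d+2}$ in it. If two copies share $d+1$ vertices, their maps $\iota_K$ agree on these vertices, because each is the common end of two shared edges. Any two copies containing a given vertex are related by exchanging the other vertices one at a time. Hence the maps $\iota_K$ combine into a map $\iota_j$ from the $j$-th block to $H$ that respects the ends of edges. It is injective because $H$ has no loops.

Let $\Gamma'$ be the subgraph of $H$ spanned by $E(\Gamma)$, with cells $\iota_j(C_j)$. It is a realization of the pattern, and the maps $\iota_j$ extend its inclusion in $H$ to a quotient map from $G(\Gamma')$.
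\end{proof}

\section{Skeletons from Boolean Formulas}\label{sec:formulas}

We now build a family of skeletons that have a common pattern and account for all of its realizations. Every instruction below refers to existing vertices through slots, and labels each new edge by the step that creates it.

\medskip
\textbf{Primary cells.} Begin with the \emph{root} cell, a complete graph on $r_1,\dots,r_d$. Then add further cells, each of one of the following kinds. These cells and the root are called \emph{primary}.
\begin{itemize}
\item A \emph{plain cell} has $d$ new vertices.
\item A \emph{switch} is placed on the edge between two slots of an earlier primary cell other than the root. Its first two slots hold the ends of this edge, in one of the two possible orders, and this edge is the one chosen between them. Its other $d-2$ vertices are new.
\item A \emph{test} $A\ne B$ refers to two slots $A,B$ of earlier primary cells other than the root. It has $d$ new vertices.
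\end{itemize}
The new vertices of a cell are added in order. A new vertex in position $i$ is joined to the $i-1$ preceding vertices of its cell. It is also joined to $r_1,\dots,r_{d+1-i}$ by edges called \emph{links}. There is one exception: the links of the first vertex of a test $A\neq B$ go to $A,B,r_1,\dots,r_{d-2}$.

A \emph{state} $\sigma$ is a choice of order for every switch. It is \emph{admissible} if, for every test $A\ne B$, the slots $A$ and $B$ hold different vertices. No primary cell other than the root contains a root vertex. So the multigraph built so far is simple exactly when $\sigma$ is admissible. In every state, each link runs from a slot of a primary cell $C$ to a slot of an earlier primary cell $C'$ that is disjoint from $C$.

\medskip
\textbf{Tying the links.} The links do not yet lie in cells. We cover them in a way that forces their ends.

Let $C$ be a cell and $U$ a nonempty proper subset of its vertices. Let $t\notin C$ be an existing vertex joined to each vertex of $U$ by a specified edge, and put $m=d-|U|$. The \emph{walk} $(C,U,t)$ replaces the vertices of $C\setminus U$, in order of position, by $y_1,\dots,y_m$, where $y_1,\dots,y_{m-1}$ are new and $y_m=t$. This gives a sequence
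\[
C=C^0,\ C^1,\ \dots,\ C^m .
\]
For $i<m$, join $y_i$ to $t$ and to the other $d-1$ vertices of $C^i$. Each $C^i$ becomes a cell, which inherits from $C^{i-1}$ the edges between their common vertices. The edges of $C^m$ at $t$ are the specified edges and the edges $y_it$.

If $d=3$, a walk has one more step for each pair of consecutive cells, say with vertices $p,q,r$ and $p,q,s$. We add a new vertex $y$ joined to $p,r,s$, and the cells $(p,r,y)$ and $(p,s,y)$, using the edges $pr$ and $ps$ of the two given cells. These four cells form a wheel with hub $p$. By Lemma~\ref{lem:glue}, consecutive cells of a walk are glued for every $d\ge3$.

Now let $e$ be a link from a vertex $z$ of $C$ to a vertex $a$ of $C'$. To \emph{tie} $e$, perform three walks:
\begin{enumerate}
\item the walk $(C,\{z\},a)$ along $e$, with last cell $L$;
\item the walk $(C',\{a\},z)$ along $e$, with last cell $L'$;
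\item the walk $(L,\{z,a\},t)$, with last cell $L''$, where $t$ is the vertex $y_1$ of the second walk and the specified edges are those of $L'$.
\end{enumerate}
The cells $L'$ and $L''$ have the triangle $z,a,t$ in common, so they are glued.

Let $\Gamma^\sigma$ be the skeleton obtained by tying every link. The following properties are immediate from the construction.
\begin{enumerate}
\item[(S1)] The vertex set and the pattern of $\Gamma^\sigma$ do not depend on $\sigma$.
\item[(S2)] $\Gamma^\sigma$ grows from the root by adding one vertex at a time, with exactly $d$ edges to earlier vertices. The order of the vertices and the labels of these edges do not depend on $\sigma$.
\item[(S3)] $\Gamma^\sigma$ is simple if and only if $\sigma$ is admissible.
\end{enumerate}

\begin{proposition}\label{prop:states}
Every realization $\Gamma'$ of this pattern is a quotient of $\Gamma^\sigma$ for some admissible state $\sigma$.
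\end{proposition}

\begin{proof}
In $\Gamma'$, the first two slots of a switch hold the same pair of vertices as the two earlier slots on which it was placed. The order in which they do so defines a state $\sigma$. Each vertex of $\Gamma^\sigma$ has a \emph{home} slot, in which it was created. Every other slot received its vertex from an earlier slot, which we call its \emph{source}. We claim that each such slot holds the same vertex as its source in $\Gamma'$ too.

For switches this is the definition of $\sigma$. For the slots inherited within a walk, and for the additional wheel cells when $d=3$, it follows from Lemma~\ref{lem:glue}. It remains to consider the slot filled last in each of the three walks of a tie. The slots of $t$ in $L''$ and $L'$ agree because these cells are glued. Consider the chain of glued cells that runs from $C$ to $L$, then to $L''$, then to $L'$, and back along the second walk to $C'$. Every cell from $L$ to $C'$ contains $a$, so the slots of $a$ in $L$ and $C'$ agree in $\Gamma'$. Every cell from $C$ to $L'$ contains $z$, so the slots of $z$ in $L'$ and $C$ agree as well. This proves the claim.

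Send each vertex of $\Gamma^\sigma$ to the vertex of $\Gamma'$ in its home slot. By the claim and induction, this map respects all slots. Every edge lies in a cell, so it is a quotient map. Since $\Gamma'$ is simple, so is $\Gamma^\sigma$, and $\sigma$ is admissible by (S3).
\end{proof}

\textbf{Encoding a formula.} Given a formula $\varphi$, we choose the primary cells as follows. After the root comes one plain cell, whose first three slots are $u,v,w$. For the $i$-th variable, place a switch on $uw$ with first two slots $X_i,\bar X_i$. Write $[\lambda]=X_i$ if the literal $\lambda$ is this variable, and $[\lambda]=\bar X_i$ if it is its negation. The orders of these switches correspond to assignments by the rule
\[
[\lambda]=u \ \text{ if $\lambda$ is false},\qquad [\lambda]=w\ \text{ if $\lambda$ is true}.
\]
Here and below, an equation between slots means that they hold the same vertex.

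For each clause $\lambda_1\vee\lambda_2\vee\lambda_3$ add three switches. The first is placed on $uv$, and its first three slots are $P,\bar P,x$. The second is placed on $xP$, with first two slots $T,\bar T$. The third is placed on $x\bar P$, with first two slots $Q,\bar Q$. Then add the nine tests
\begin{gather}
P\ne[\neg\lambda_1],\qquad \bar P\ne[\lambda_1],\label{eq:t1}\\
T\ne\bar Q,\qquad \bar T\ne Q,\label{eq:t2}\\
T\ne[\neg\lambda_2],\qquad Q\ne[\neg\lambda_2],\qquad \bar T\ne[\lambda_2],\qquad \bar Q\ne[\lambda_2],\label{eq:t3}\\
T\ne[\lambda_3].\label{eq:t4}
\end{gather}
Finally, add the test $u\ne v$ and the tests $X_i\ne v$ for all $i$. These hold in every state, and serve only to distinguish isomorphism types.

\begin{lemma}\label{lem:sat}
Restriction to the switches of the variables is a bijection from the admissible states to the satisfying assignments of $\varphi$.
\end{lemma}

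\begin{proof}
Fix an assignment and a clause. The slots $P,\bar P,T,\bar T,Q,\bar Q$ hold vertices in $\{u,v,x\}$. So a test between one of them and the slot of a literal fails exactly when both hold $u$.

The tests \eqref{eq:t1} say that $P=u$ if $\lambda_1$ is false and $P=v$ if it is true. The tests \eqref{eq:t2} leave exactly two possibilities for $(T,Q,\bar T,\bar Q)$, namely $(P,\bar P,x,x)$ and $(x,x,P,\bar P)$. Since $u\in\{P,\bar P\}$, the tests \eqref{eq:t3} select the first if $\lambda_2$ is false and the second if it is true. Thus exactly one choice of orders for the three switches passes \eqref{eq:t1}--\eqref{eq:t3}. For this choice, $T=u$ if and only if $\lambda_1$ and $\lambda_2$ are both false. So \eqref{eq:t4} holds if and only if the clause is satisfied.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $G^\alpha=G(\Gamma^\sigma)$, where $\sigma$ is the admissible state corresponding to $\alpha$. For fixed $d$ the number of cells is linear in the size of $\varphi$, so the construction takes polynomial time. By (S1), the vertex set and the edge set do not depend on $\alpha$. Let $n$ be the number of vertices. By (S2), (S3) and (R2), the graph $G^\alpha$ is rigid, so it has rank $dn-D$.

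Any two edges of a block lie in a copy of $K_{d+2}$, which is a circuit. So each block lies in one component of the matroid. Every primary cell other than the root has a link to an earlier one. Hence the ties connect every cell to the root by a chain of cells in which consecutive cells share an edge. This shows that the matroid is connected.

A clique of $\Gamma^\sigma$ has at most $d+1$ vertices by (S2), and any other clique of $G^\alpha$ lies in a block. The blocks are therefore exactly the maximal cliques with at least $d+3$ vertices. Their sizes are distinct, so an isomorphism $G^\alpha\to G^\beta$ maps the $j$-th block to the $j$-th block. Consider the cell $L$ in the tie of the link from the test $X_i\ne v$ to $X_i$, and the cell $L$ in the tie of the link from the test $u\ne v$ to $u$. Each consists of the two ends of its link and of vertices created in its own tie. So their blocks intersect if and only if $X_i=u$. This holds for every $i$, and therefore $G^\alpha\cong G^\beta$ implies $\alpha=\beta$.

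To prove (a)$\Rightarrow$(b), give the roots of the two skeletons the same generic placement. By (S2) and (S3), Lemma~\ref{lem:extension} places the remaining vertices one at a time, generically and with matching edge lengths. Now apply Proposition~\ref{prop:lengths}. The implications (b)$\Rightarrow$(c)$\Rightarrow$(d) are Lemma~\ref{lem:implications}.

Assume (d). By Propositions~\ref{prop:quotient} and~\ref{prop:states} and Lemma~\ref{lem:sat}, the graph $H$ is a quotient of $G^\beta$ for some satisfying assignment $\beta$. It has more than $d$ vertices and rank $dn-D$, so it has at least $n$ vertices by (R1). The quotient map is thus a bijection, which is (a).
\end{proof}

\section{Applications to Unlabeled Reconstruction}\label{sec:applications}

We apply the construction to three questions: whether a given graph is reconstructible, whether knowing the number of vertices helps, and whether a graph can be computed from its rigidity matroid.

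\medskip
\textbf{Deciding reconstructibility.} We use the standard device of planting one known solution in a formula.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Deciding whether a formula $\psi$ is unsatisfiable is coNP-hard \cite{Co}. Let $x_1,\dots,x_k$ be its variables and let $y$ be a new variable. The expression
\[
(y\wedge x_1\wedge\dots\wedge x_k)\vee(\neg y\wedge\psi)
\]
has exactly one more solution than $\psi$, and setting all variables to true is a solution. Write it as a circuit whose gates have at most two inputs. Introduce a variable for each gate, with clauses that force it to equal the value of the gate, and a clause that forces the output to be true. This gives a formula $\varphi$ with one more satisfying assignment than $\psi$, together with a known satisfying assignment $\alpha$.

Apply Theorem~\ref{thm:main}. The graph $G^\alpha$ is rigid, hence $d$-connected, and its rigidity matroid is connected. Its mates are the same in the real, complex and matroid senses. If $\psi$ is unsatisfiable, every mate satisfies $H\equiv G^\alpha$, so $G^\alpha$ has all the properties in the statement. If $\psi$ is satisfiable, then $G^\alpha$ has a non-isomorphic mate with the same number of vertices, so it has none of them.
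\end{proof}

The number of mates of $G^\alpha$, up to isomorphism, is one more than the number of solutions of $\psi$. So counting mates is $\#\mathrm P$-hard.

\medskip
\textbf{Strong versus full reconstructibility.} Here we use Whitney's observation \cite{Wh32} that the triangle and the star with three edges have the same line graph.

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Let $\Delta_0$ be the triangle and $\Delta_1$ the star on the edge set $\{e_1,e_2,e_3\}$. Extend $\Delta_k$ to a skeleton $\Gamma_k$ by adding a \emph{corner} for each pair $i<j$. Write $e_i=ca$ and $e_j=cb$.
\begin{itemize}
\item If $d\ge4$, add a clique $W$ of $d-2$ new vertices joined to $c,a,b$, with cells $(c,a,W)$ and $(c,b,W)$.
\item If $d=3$, add two new vertices $y,y'$ joined to $c,a,b$, with cells $(c,a,y)$, $(c,y,b)$, $(c,b,y')$ and $(c,y',a)$.
\end{itemize}
Then $\Gamma_0$ and $\Gamma_1$ are realizations of one pattern. Put $G_k=G(\Gamma_k)$. The graph $G_1$ has one more vertex than $G_0$.

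We first show that $G_1$ is a mate of $G_0$. Take a generic triangle in $\R^d$, with squared lengths $\ell_1,\ell_2,\ell_3$. Place the center of the star at a point $o$ and its $i$-th leaf at
\[
o+\Big(\tau_i,\sqrt{\ell_i-\|\tau_i\|^2}\Big),
\]
where $\tau_i\in\R^{d-1}$ is small and the coordinates of $o,\tau_1,\tau_2,\tau_3$ are algebraically independent over $\Q(\ell_1,\ell_2,\ell_3)$. The coordinates of these four points generate a field of transcendence degree $d+3(d-1)+3=4d$, so the star is generic. The vertices of the corners can be added one at a time with at most $d$ earlier neighbors each. By Lemma~\ref{lem:extension}, Proposition~\ref{prop:lengths} and Lemma~\ref{lem:implications}, we get $M_{d,G_0}=M_{d,G_1}$. Hence $G_0$ is not fully reconstructible.

Now consider any realization of the pattern. By Lemma~\ref{lem:glue}, the slots of a corner that belong to the same vertex still hold the same vertex. In particular, $e_i$ and $e_j$ have a common end, which fills the slots of $c$, and their other ends fill the slots of $a$ and $b$. Three pairwise adjacent edges of a simple graph form a triangle or a star. So the realization is a quotient of $\Gamma_0$ or $\Gamma_1$. By Lemma~\ref{lem:implications} and Proposition~\ref{prop:quotient}, every mate $H$ of $G_0$ is a quotient of $G_0$ or $G_1$.

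Each block of $G_k$ contains one of the edges $e_i$, so any two blocks have a common vertex. Thus any two vertices of $G_k$ are adjacent or have a common neighbor, and the quotient map is injective. Hence $H\equiv G_0$ or $H\equiv G_1$. The second case is excluded when $|V(H)|\le|V(G_0)|$, so $G_0$ is strongly reconstructible.
\end{proof}

\begin{example}
This proof does not use that the blocks have different sizes, so all of them may be given $d+3$ vertices. For $d=3$ the skeleton $\Gamma_0$ has $9$ vertices and $12$ cells. We obtain a rigid graph on $45$ vertices whose only other mate has $46$ vertices.
\end{example}

\textbf{Recognizing rigidity matroids.} Let $\mathcal S$ be a family of subsets of a finite set $E$ that has a transversal, that is, a system of distinct representatives. The complements of the transversals are the bases of a matroid $\mathcal N(\mathcal S)$, the dual of a transversal matroid. Independence in it can be tested in polynomial time by bipartite matching.

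\begin{theorem}\label{thm:recognition}
For every fixed $d\ge3$ it is NP-hard to decide, given $\mathcal S$, whether $\mathcal N(\mathcal S)=\Rd(H)$ for some graph $H$. Unless $\mathrm P=\mathrm{NP}$, no polynomial time algorithm takes an independence oracle for an arbitrary matroid $\Rd(G)$ and returns a graph $H$ on its ground set with $\Rd(H)=\Rd(G)$.
\end{theorem}

\begin{proof}
Given a formula $\varphi$, build $\Gamma^\sigma$ for any state $\sigma$. We thicken it in a different way. Extend each cell by two new vertices to a copy of $K_{d+2}$, its \emph{core}. For each set of $d+1$ vertices of a core, add a new vertex joined to this set, which creates another copy of $K_{d+2}$. Let $J^\sigma$ be the resulting multigraph, and let $\mathcal S$ consist of the edge sets of the cores and of these further copies. The family $\mathcal S$ does not depend on $\sigma$. The members have distinct last vertices, and choosing an edge at each of these gives a transversal.

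Suppose that $H$ is a graph in which every member of $\mathcal S$ is dependent. By Lemma~\ref{lem:facets} applied to the cores, the edges of $\Gamma^\sigma$ span a realization of the pattern in $H$. So $\varphi$ is satisfiable, by Proposition~\ref{prop:states} and Lemma~\ref{lem:sat}. This applies when $\Rd(H)=\mathcal N(\mathcal S)$, since a member of $\mathcal S$ meets every transversal and so lies in no basis.

Conversely, suppose that $\varphi$ is satisfiable, and take $\sigma$ admissible. We claim that $\Rd(J^\sigma)=\mathcal N(\mathcal S)$. Fix a generic framework $p$. Every vertex outside the root has $d$ earlier neighbors, except for the last vertex of each member of $\mathcal S$, which has $d+1$. By (R1) and (R2), the space of \emph{stresses}, that is, of linear relations among the rows of the Jacobian, has dimension $|\mathcal S|$.

For $S\in\mathcal S$, let $(a_x)$ be the affine dependence among its $d+2$ vertices, so that $\sum a_x=0$ and $\sum a_xp(x)=0$. Normalize it to be $-1$ at the last vertex. Put $\omega^S_{xy}=a_xa_y$ on $S$ and $\omega^S=0$ elsewhere. This is a stress, because $\sum_y a_xa_y(p(x)-p(y))=0$ for each $x$. The other $a_x$ are the barycentric coordinates of the last vertex, which is generic over all earlier vertices. Taking $d$ of them for each $S$ therefore gives algebraically independent parameters.

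Let $\Omega$ be the matrix with rows $\omega^S$, and let $F$ be a set of $|\mathcal S|$ columns. The minor $\det\Omega_F$ is multilinear in the rows, and different rows depend on disjoint sets of parameters. As its parameters vary, $\omega^S$ spans $\R^S$. Indeed, a quadratic form that vanishes on $\sum a_x=0$ equals $(\sum a_x)(\sum c_xa_x)$, and if it has no square terms then all $c_x$ are zero. Hence $\det\Omega_F\ne0$ if and only if the minor is nonzero for some choice of rows in the spaces $\R^S$. This happens if and only if $F$ is a transversal. In particular, the rows of $\Omega$ form a basis of the stress space. So $\Omega$ represents the dual of $\Rd(J^\sigma)$, which proves the claim and the first assertion.

For the second assertion, run the supposed algorithm within its time bound, answering its queries for $\mathcal N(\mathcal S)$ by bipartite matching. Accept if it returns a graph in which every member of $\mathcal S$ is the edge set of a copy of $K_{d+2}$. By the above, this happens exactly when $\varphi$ is satisfiable.
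\end{proof}

\subsection{Discussion}

Theorem~\ref{thm:hard} is a lower bound, and we have not determined the exact complexity of reconstructibility. A mate is a short description of why reconstruction fails, but we know no efficient way to verify in general that two measurement varieties are equal.

\begin{question}
For fixed $d\ge3$, does full reconstructibility in $\C^d$ belong to coNP?
\end{question}

The graphs $G^\alpha$ are $d$-connected, and every cell is a separating set of size $d$. On the other hand, all graphs of sufficiently high connectivity are reconstructible, even from their rigidity matroids \cite{Ga}.

\begin{question}
For fixed $d\ge3$, what is the largest $k$ for which reconstructibility remains coNP-hard on $k$-connected graphs?
\end{question}

\begin{thebibliography}{99}

\bibitem{BG} D. I. Bernstein and S. J. Gortler. $K_{5,5}$ is fully reconstructible in $\C^3$. arXiv:2110.10224.

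\bibitem{BK} M. Boutin and G. Kemper. On reconstructing $n$-point configurations from the distribution of distances or areas. \emph{Adv. Appl. Math.} 32 (2004).

\bibitem{CGT} R. Connelly, S. J. Gortler and L. Theran. Reconstruction in one dimension from unlabeled Euclidean lengths. \emph{Combinatorica} 44 (2024).

\bibitem{Co} S. A. Cook. The complexity of theorem-proving procedures. \emph{Proc. 3rd ACM Symposium on Theory of Computing}, 1971.

\bibitem{Ga} D. Garamv\"olgyi. Rigidity and reconstruction in matroids of highly connected graphs. arXiv:2410.23431.

\bibitem{GGJ} D. Garamv\"olgyi, S. J. Gortler and T. Jord\'an. Globally rigid graphs are fully reconstructible. \emph{Forum Math. Sigma} 10 (2022), e51.

\bibitem{GJ} D. Garamv\"olgyi and T. Jord\'an. Graph reconstruction from unlabeled edge lengths. \emph{Discrete Comput. Geom.} 66 (2021).

\bibitem{GHT} S. J. Gortler, A. D. Healy and D. P. Thurston. Characterizing generic global rigidity. \emph{Amer. J. Math.} 132 (2010).

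\bibitem{GTT} S. J. Gortler, L. Theran and D. P. Thurston. Generic unlabeled global rigidity. \emph{Forum Math. Sigma} 7 (2019).

\bibitem{GSS} J. Graver, B. Servatius and H. Servatius. \emph{Combinatorial Rigidity}. Graduate Studies in Mathematics 2, American Mathematical Society, 1993.

\bibitem{JK} T. Jord\'an and V. E. Kaszanitzky. Highly connected rigidity matroids have unique underlying graphs. \emph{European J. Combin.} 34 (2013).

\bibitem{Sa} J. B. Saxe. Embeddability of weighted graphs in $k$-space is strongly NP-hard. \emph{Proc. 17th Allerton Conference on Communication, Control and Computing}, 1979.

\bibitem{Se} P. D. Seymour. Recognizing graphic matroids. \emph{Combinatorica} 1 (1981).

\bibitem{Wh32} H. Whitney. Congruent graphs and the connectivity of graphs. \emph{Amer. J. Math.} 54 (1932).

\bibitem{Wh33} H. Whitney. $2$-isomorphic graphs. \emph{Amer. J. Math.} 55 (1933).

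\end{thebibliography}

\end{document}
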